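\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\KK}{\mathbf{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Blichfeldt-type inequality for $\Delta$-modular matrices]{A Blichfeldt-type inequality for\\ $\Delta$-modular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1957 Heller showed that a unimodular matrix of rank $n$ has at most $n^2+n+1$ distinct columns. For integral matrices with $n$ rows and rank $n$ whose maximal minors are at most $\Delta$ in absolute value, upper bounds of order $n^2\Delta^2$ and $n^4\Delta$ are known, and it has been open whether there is one of order $n^2\Delta$. We show that there is. More precisely, the number of distinct columns is at most
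$n^2+n+1+c\,n\,\Delta\,\log^{102}(2\min\{n,\Delta\})$
for an absolute constant $c$. Apart from the constant and the logarithmic factor in the last term, this is best possible for all $n$ and $\Delta$.

As a consequence we obtain an analogue of Blichfeldt's lattice point inequality in which the volume of a convex body is replaced by the volume of its largest lattice simplex.
\end{abstract}

\maketitle

\section{Introduction}
For a compact set $X\subset\R^n$ with $\lin X=\R^n$ we put
\begin{equation*}
  \Delta(X)=\max\{|\det(x_1,\dots,x_n)| : x_1,\dots,x_n\in X\}.
\end{equation*}
Since the determinant is multilinear, $X$ and $\conv(X\cup -X)$ give the same value. We write $\LE(X)=\#(X\cap\Z^n)$, and $\vol$ stands for the Lebesgue measure. The notation $f\lesssim g$ means that $f\leq c\,g$ for an absolute constant $c$.

A classical inequality of Blichfeldt \cite{Blichfeldt} states that
\begin{equation}
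  \LE(K)\leq n!\,\vol(K)+n
\label{eq:blichfeldt}
\end{equation}
for all convex bodies $K\subset\R^n$ with $\dim(K\cap\Z^n)=n$. The volume controls the sum of the determinants in a triangulation. In integer programming and in matroid theory one often controls only the largest determinant. This leads to the \emph{column number problem}, which asks for
\begin{equation*}
  h(\Delta,n)=\max\{\#A : A\subset\Z^n,\ \lin A=\R^n,\ \Delta(A)\leq\Delta\},
\end{equation*}
the maximal number of distinct columns of a $\Delta$-modular matrix of rank $n$.

Heller \cite{Heller} proved that $h(1,n)=n^2+n+1$. Improving on Glanzer, Weismantel and Zenklusen \cite{GWZ}, Lee, Paat, Stallknecht and Xu \cite{LPSX} obtained
\begin{equation}
  n^2+n+1+2n(\Delta-1)\ \leq\ h(\Delta,n)\ \leq\ (n^2+n)\Delta^2+1.
\label{eq:lee}
\end{equation}
The lower bound is attained for $\Delta=2$. Averkov and Schymura \cite{AS} showed that it is not attained in general, and they proved $h(\Delta,n)\lesssim n^4\Delta$. Thus the growth is quadratic in $n$ and linear in $\Delta$, but these results leave open whether both rates hold at once, i.e., whether $h(\Delta,n)\lesssim n^2\Delta$. For pairwise non-parallel columns and $n$ large in terms of $\Delta$, Geelen, Nelson and Walsh \cite{GNW} gave a bound $\binom{n+1}{2}+f(\Delta)\,n$, and Paat, Stallknecht, Walsh and Xu \cite{PSWX} reached $f(\Delta)=80\Delta^7$. To our knowledge these are the best general estimates. We prove the following.

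\begin{theorem} There is an absolute constant $c$ such that for all integers $n,\Delta\geq1$
\begin{equation*}
  h(\Delta,n)\leq n^2+n+1+c\,n\,\Delta\,\log^{102}\bigl(2\min\{n,\Delta\}\bigr).
\end{equation*}
\label{thm:main}
\end{theorem}

As $\log^{102}(2n)\lesssim n$, this answers the question above.

\begin{corollary} $h(\Delta,n)\lesssim n^2\Delta$.
\label{cor:product}
\end{corollary}

In view of \eqref{eq:lee}, Theorem \ref{thm:main} determines the excess of $h(\Delta,n)$ over Heller's bound up to a polylogarithmic factor, uniformly in $n$ and $\Delta\geq2$. Applied to the columns together with their negatives, it also shows that one may take $f(\Delta)\lesssim\Delta\log^{102}(2\Delta)$, and with no condition on $n$. Finally, applying it to the points $\pm(z,1)\in\Z^{n+1}$, $z\in K\cap\Z^n$, gives a counterpart to \eqref{eq:blichfeldt}.

\begin{corollary} Let $K\subset\R^n$ be a convex body with $\dim(K\cap\Z^n)=n$, and let $\Delta/n!$ be the largest volume of a lattice simplex in $K$. Then, for an absolute constant $c$,
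\begin{equation*}
  \LE(K)\leq\binom{n+2}{2}+c\,n\,\Delta\,\log^{102}\bigl(2\min\{n,\Delta\}\bigr).
\end{equation*}
\end{corollary}

We have not tried to optimize the exponent $102$. Our method does not remove the logarithm, and so the following natural weakening of the original conjecture in \cite{LPSX} remains open.

\begin{conjecture} $h(\Delta,n)\leq n^2+n+1+c\,n\,\Delta$ for an absolute constant $c$.
\end{conjecture}

The proof of Theorem \ref{thm:main} rests on a lemma about sets which are thickened in one additional direction. For a finite set $T\subset\Z^s$ with $\lin T=\R^s$, $s\geq1$, let
\begin{equation*}
  \Lambda(T)=\Delta\left(T\times[-\tfrac12,\tfrac12]\right).
\end{equation*}
Using a basis together with one repeated point, and expanding along the last row, respectively, we see that
\begin{equation}
  \Delta(T)\leq\Lambda(T)\leq\tfrac{s+1}{2}\,\Delta(T).
\label{eq:lambda}
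\end{equation}

\begin{lemma} Let $T$ be as above, $\Lambda=\Lambda(T)$ and $L=\log(2\min\{s,\Lambda\})$.
\begin{enumerate}
\item[i)] $\#T\lesssim s\,\Lambda\,L^{101}$.
\item[ii)] If every linearly dependent subset of $T$ has at least $\gamma\geq1$ elements, then $\#T-s\lesssim s\,\Lambda\,L^{101}/\gamma$.
\end{enumerate}
\label{lem:main}
\end{lemma}

If $T$ consists of the oriented edges of a graph which is not a forest, then $2\Lambda(T)$ is the length of a longest cycle. So, up to the logarithm, i) extends a theorem of Erd\H{o}s and Gallai \cite{EG} from graphs to arbitrary integral vectors.

Our starting point is the method by which Henk and Wills \cite{HW} proved their version of \eqref{eq:blichfeldt} for the surface area. They charge part of the lattice points to a volume and cut the rest into layers parallel to a facet. These layers are non-lattice translates of lattice polytopes, and they are counted by means of half-open parallelepipeds. We use the same ingredients with a single largest simplex in place of a triangulation. Its half-open parallelepiped splits $T$ into $\Delta(T)$ translates of integral sets. The non-lattice translates are cut into layers parallel to a facet of the simplex, and each layer is charged to the volumes of the fibres of a projection. The inequality for these volumes is the main new tool.

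Several further ideas are borrowed. The use of residue classes and the Sauer--Shelah lemma for this problem is due to Averkov and Schymura \cite{AS}. Projecting along a column and excluding long circuits among the collapsed lines (``spikes'') is the approach of \cite{GNW,PSWX}. Steiner symmetrization was applied to inscribed polytopes of maximal volume by Macbeath \cite{Macbeath}, and Haussler's packing lemma was applied to the girth of matroids in \cite{DHKMU}. Our rule of always projecting along the highest fibre is akin to the greedy search for heavy paths in \cite{FMR}.

The inequality for fibres is proved in Section 2. We deduce Lemma \ref{lem:main} in Section 3 and Theorem \ref{thm:main} in Section 4.

\section{An inequality for the volumes of fibres}

If $U\subseteq\R^s$ is a subspace spanned by lattice points, we normalize determinants in $U$ by $\Z^s\cap U$, and those in $\R^s/U$ by the image of $\Z^s$. This defines $\Delta(T)$ and $\Lambda(T)$ also when $T$ spans a proper subspace. After a unimodular transformation $U$ is a coordinate subspace. Therefore a determinant with $\dim U$ columns in $U$ is, up to sign, the product of a determinant in $U$ and a determinant in $\R^s/U$. The same holds for $U\times\R^k\subseteq\R^s\times\R^k$. We refer to this as the \emph{product formula}.

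A \emph{$k$-family} consists of a finite set $A\subset\Z^s\setminus\{0\}$ and of convex bodies $K_a\subset\R^k$, $a\in A$, with non-empty interior, its \emph{fibres}. We identify it with the set $\KK=\bigcup_{a\in A}\{a\}\times K_a$. Its \emph{rank} is $\dim\lin A$, the quantity $\Delta(\KK)$ is taken in $\lin A\times\R^k$, and
\begin{equation*}
  \V(\KK)=\sum_{a\in A}\vol(K_a).
\end{equation*}
Passing to a subset of $A$ does not increase $\Delta(\KK)$. Indeed, a non-zero determinant of the smaller family can be completed by points of $\KK$, and by the product formula this multiplies it by a non-zero integer. For a convex body $C$ we write $\delta(C)=\Delta(C-C)$.

\begin{lemma} Let $\KK$ be a $k$-family with $\Delta(\KK)\leq D$.
\begin{enumerate}
\item[i)] The bound $\Delta(\KK)\leq D$ persists if all fibres are Steiner symmetrized in the same hyperplane through $0$, or if all fibres are replaced by centered balls of the same volumes.
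\item[ii)] We have $\delta(K_a)\leq 2^kD$ for all $a\in A$, and the fibres over a line through the origin have total volume at most $2^{k+1}D$.
\end{enumerate}
\label{lem:basic}
\end{lemma}

\begin{proof} i) Choose orthonormal coordinates of $\R^k$ in which the hyperplane is $\{y_k=0\}$. A point of the symmetrized family has the form $(a,z,(\alpha-\beta)/2)$ with $(a,z,\alpha),(a,z,\beta)\in\KK$. By linearity in the last row, a determinant of such points is half the difference of two determinants of points of $\KK$. This gives the first claim.

Given $\varepsilon>0$, finitely many symmetrizations turn a fibre into a body which contains $1-\varepsilon$ times the centered ball of the same volume (see \cite[Section 9.1]{Gruber}). Further symmetrizations preserve this inclusion. So we may treat the fibres one after the other and let $\varepsilon\to0$.

ii) We may assume $A\subset\Z\setminus\{0\}$. Let $J=\max\{|a|:a\in A\}$. The set $\conv(\KK\cup-\KK)$ contains $\{0\}\times\frac12(K_a-K_a)$ and a point with first coordinate $J$. Hence $\delta(K_a)\leq 2^kD/J$. With respect to a basis in $K_a-K_a$ of maximal determinant, all points of $K_a-K_a$ have coordinates in $[-1,1]$. Thus $K_a$ lies in a translate of the parallelepiped spanned by this basis, and $\vol(K_a)\leq\delta(K_a)$. It remains to note that $\#A\leq2J$.
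\end{proof}

In high dimensions a row of balls has a large convex hull. Let $\kappa_k$ be the volume of the $k$-dimensional unit ball. The standard estimate $\kappa_{k-1}/\kappa_k\geq\sqrt{k/(2\pi)}$ gives $\kappa_{100}>4\kappa_{101}$.

\begin{lemma} Let $m\geq1$ be an integer. Consider finitely many balls $B_i\subset\R\times\R^{100}$ of radius at most $1$, whose centers are distinct points of $\frac1m\Z\times\{0\}$, and let $H$ be their convex hull. Then
\begin{equation*}
  m\,\vol(H)\geq\sum_i\vol(B_i).
\end{equation*}
\label{lem:balls}
\end{lemma}

\begin{proof} Let $B_i$ have center $(\xi_i,0)$, radius $u_i$ and volume $v_i$. We may assume that $B_0$ is a largest ball and $\xi_0=0$, and we put $R=u_0$. For $\xi_i>0$ the body $H$ contains the cylinder
\begin{equation*}
  \{(\xi,y) : \xi_i-1/m\leq\xi\leq\xi_i,\ |y|\leq u_i\},
\end{equation*}
whose volume is at least $4v_i/m$, and similarly for $\xi_i<0$. These cylinders do not overlap, and so $m\,\vol(H)\geq4\sum_{i\neq0}v_i$. If $m\geq2$ we also have $m\,\vol(H)\geq2v_0$, and the mean of the two inequalities proves the lemma.

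Now let $m=1$ and $H^+=\{(\xi,y)\in H\setminus B_0:\xi>0\}$. By symmetry it is enough to show that $\vol(H^+)\geq\sum_{\xi_i>0}v_i$. The cylinders give
\begin{equation}
  \vol(H^+)\geq4\sum_{\xi_i\geq2}v_i.
\label{eq:far}
\end{equation}
Suppose that there is a ball with center $(1,0)$, of radius $u$ and volume $v$, say. We claim that
\begin{equation}
  \vol(H^+)\geq\tfrac43\,v.
\label{eq:near}
\end{equation}
If $R\leq2u$, then $H^+$ contains one half of this ball and, in addition, all points with $|y|\leq u$ and $\sqrt{R^2-|y|^2}<\xi\leq1$. This interval for $\xi$ has length at least $|y|^2/(2R)\geq|y|^2/(4u)$. Hence
\begin{equation*}
  \vol(H^+)\geq\frac v2+\frac{100}{102}\cdot\frac{\kappa_{100}\,u^{101}}{4}>\frac43\,v.
\end{equation*}
If $R\geq2u$, we use the ball in $H$ with center $(\frac12,0)$ and radius $(R+u)/2$. Its cap of height $u/2$ in the direction of the first axis lies in $\{\xi\geq R\}$, and the squared radius of the base of this cap is $u(R+u)/2-u^2/4\geq5u^2/4$. The cone inscribed in the cap yields
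\begin{equation*}
  \vol(H^+)\geq\frac{(5/4)^{50}}{202}\,\kappa_{100}\,u^{101}>\frac43\,v.
\end{equation*}
This proves \eqref{eq:near}. Adding $\frac14$ of \eqref{eq:far} to $\frac34$ of \eqref{eq:near} completes the proof.
\end{proof}

We call the last coordinate direction of $\R^k$ \emph{vertical}. The \emph{height} $w_a$ of $K_a$ is the length of a longest vertical chord. A family is \emph{admissible} if all heights are at least $1$ and, in case $k\geq2$, the projection $P_a$ of each fibre onto the first $k-1$ coordinates satisfies $\delta(P_a)\geq1$. In this case $w_a\leq\delta(K_a)$, and Lemma \ref{lem:basic} ii) gives
\begin{equation}
  1\leq w_a\leq 2^k\Delta(\KK).
\label{eq:heights}
\end{equation}

\begin{proposition} For $D\geq1$ let $\Theta_{101}=2^{102}D$ and
\begin{equation*}
  \Theta_k=2^{k+1}D+2(k+1)\log(2^kD)\,\Theta_{k+1},\qquad 1\leq k\leq100.
\end{equation*}
Then every admissible $k$-family $\KK$ of rank $s$ with $k\leq101$ and $\Delta(\KK)\leq D$ satisfies $\V(\KK)\leq\Theta_k\,s$.
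\label{prop:fibres}
\end{proposition}

\begin{proof} We first describe how to lower the rank. Assume $\lin A=\R^s$ and let $(e,x)\in\KK$. After a unimodular transformation we have $e=(0,m)\in\Z^{s-1}\times\Z$ with $m\geq1$, and we write the points of $A$ as $a=(\bar a,j)$. Let $M$ be the linear map of $\R^k$ which multiplies the last coordinate by $m$. For every $\bar a\neq0$ which occurs we set
\begin{equation*}
  K'_{\bar a}=\conv\bigcup_{(\bar a,j)\in A}M\Bigl(K_{(\bar a,j)}-\frac jm\,x\Bigr),
  \qquad
  V_{\bar a}=\sum_{(\bar a,j)\in A}\vol\bigl(K_{(\bar a,j)}\bigr).
\end{equation*}
This defines a $k$-family $\KK'$ of rank $s-1$, which is empty if $s=1$. The determinant of $s+k-1$ points $(\bar a,M(y-jx/m))$ equals, up to sign, the determinant of the points $(\bar a,j,y)$ together with $(e,x)$. Hence $\Delta(\KK')\leq D$. Lemma \ref{lem:basic} ii) bounds the fibres over the line $\R e$, and so
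\begin{equation}
  \V(\KK)-\V(\KK')\leq2^{k+1}D+\sum_{\bar a\neq0}\bigl(V_{\bar a}-\vol(K'_{\bar a})\bigr).
\label{eq:step}
\end{equation}

Let $k=101$. Here admissibility is not needed. By Lemma \ref{lem:basic} i) we may assume that all fibres are centered balls. We choose $e$ such that $K_e$ is a largest one, and we take $x$ on its boundary. After scaling, Lemma \ref{lem:balls} shows that $\vol(K'_{\bar a})\geq V_{\bar a}$ for all $\bar a\neq0$. Thus \eqref{eq:step} and induction on $s$ give the assertion.

Now let $k\leq100$, and suppose that the proposition holds for $k+1$. We symmetrize all fibres in the vertical direction, which affects neither volumes, heights nor admissibility. Then we choose $e$ of maximal height $W=w_e$, and a point $x\in K_e$ with last coordinate $W/2$. The family $\KK'$ is admissible, and its heights satisfy $w'_{\bar a}\geq w_{(\bar a,j)}$. We claim that
\begin{equation}
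  V_{\bar a}-\vol(K'_{\bar a})\leq V_{\bar a}\,\max\{0,\log(w'_{\bar a}/W)\}.
\label{eq:loss}
\end{equation}
To see this, consider a vertical line which meets $p\geq1$ of the bodies whose convex hull is $K'_{\bar a}$. It meets them in segments of lengths $m\,l_1,\dots,m\,l_p$, where $l_i\leq W$. The midpoints of these segments lie at distinct integral multiples of $W/2$, and we number the segments accordingly. Let $S=\sum_i l_i$, and let $l'$ be the length of the chord of $K'_{\bar a}$ on the line. If $p=1$ then $l'\geq S$. If $p\geq2$ then
\begin{equation*}
  l'\geq\tfrac12(l_1+l_p)+\tfrac12(p-1)W\geq\tfrac12(S+W).
\end{equation*}
So $S>l'$ is possible only if $l'>W$, and in this case
\begin{equation*}
  S-l'\leq l'-W\leq S\,(1-W/l')\leq S\log(w'_{\bar a}/W).
\end{equation*}
Integration over all vertical lines proves \eqref{eq:loss}. We also see that the left hand side of \eqref{eq:loss} is not positive if only one point of $A$ lies over $\bar a$.

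For $t\geq W$ let $E(t)$ be the set of those $\bar a\neq0$ with $w'_{\bar a}>t$ over which there are at least two points of $A$. We form the $(k+1)$-family $\widehat\KK$ with fibres
\begin{equation*}
  \widehat K_{\bar a}=\conv\bigcup_{(\bar a,j)\in A}\{j\}\times K_{(\bar a,j)}\subset\R\times\R^k,\qquad \bar a\in E(t).
\end{equation*}
By the product formula $\Delta(\widehat\KK)\leq D$. This family is admissible, because each $\widehat K_{\bar a}$ contains a fibre of $\KK$ and a point whose coordinate $j$ differs from that of the fibre by at least $1$. Between two consecutive values of $j$, the body $\widehat K_{\bar a}$ contains a pyramid of height at least $1$ over each of the two fibres. Hence $V_{\bar a}\leq2(k+1)\vol(\widehat K_{\bar a})$. Let
\begin{equation*}
  \rho(t)=\dim\lin\{a : w_a>t\},\qquad \rho'(t)=\dim\lin\{\bar a : w'_{\bar a}>t\}.
\end{equation*}
The rank of $\widehat\KK$ is at most $\rho'(t)$, and so \eqref{eq:loss} and the case $k+1$ give
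\begin{equation}
\begin{split}
  \sum_{\bar a\neq0}\bigl(V_{\bar a}-\vol(K'_{\bar a})\bigr)
  &\leq\int_W^\infty\sum_{\bar a\in E(t)}V_{\bar a}\,\frac{dt}{t}\\
  &\leq2(k+1)\,\Theta_{k+1}\int_W^\infty\rho'(t)\,\frac{dt}{t}.
\end{split}
\label{eq:total_loss}
\end{equation}

The last integral is paid for by the growth of
\begin{equation*}
  \Psi(\KK)=\int_1^\infty\rho(t)\,\frac{dt}{t}\geq0.
\end{equation*}
Indeed, $\rho'(t)\geq\rho(t)-1$ for all $t$, and $\rho(t)=0$ for $t\geq W$. Together with \eqref{eq:heights} this yields
\begin{equation*}
  \int_W^\infty\rho'(t)\,\frac{dt}{t}\leq\Psi(\KK')-\Psi(\KK)+\log(2^kD).
\end{equation*}
From \eqref{eq:step} and \eqref{eq:total_loss} we now get
\begin{equation*}
  \V(\KK)-\V(\KK')\leq\Theta_k+2(k+1)\,\Theta_{k+1}\bigl(\Psi(\KK')-\Psi(\KK)\bigr).
\end{equation*}
After $s$ such steps we arrive at the empty family, for which $\V=\Psi=0$. Summing the $s$ inequalities finishes the proof.
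\end{proof}

We only need the case $k=1$ with all fibres equal to $[-\frac12,\frac12]$. Since $\Theta_1\lesssim D\log^{100}(2D)$, it says that for finite $T\subset\Z^s$ and $D\geq1$
\begin{equation}
  \#(T\setminus\{0\})\lesssim s\,D\,\log^{100}(2D)\qquad\text{whenever }\Lambda(T)\leq D.
\label{eq:first_bound}
\end{equation}

\section{Proof of Lemma \ref{lem:main}}

Let $T\subset\Z^s$ be finite with $\lin T=\R^s$, and let $b_1,\dots,b_s\in T$ have determinant $I=\Delta(T)$ in absolute value. In this section $f_1,\dots,f_s$ denote the coordinates of a vector $f$ with respect to this basis. Then all minors of the coordinate matrix of $T$, of every order, are at most $1$ in absolute value. The half-open parallelepiped $\{f: 0\leq f_i<1\}$ contains exactly $I$ lattice points $t$. They represent the cosets of $\Gamma=\Z b_1+\dots+\Z b_s$ in $\Z^s$, and so they split $T$ into the $I$ \emph{classes}
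\begin{equation*}
  F_t=T\cap(t+\Gamma).
\end{equation*}
Within a class the values of $f_i$ lie in $[-1,1]$ and are congruent modulo $1$. Hence a point $f\in F_t$ is determined by its \emph{code} in $\{0,1\}^{2s}$, which records for each $i$ whether $f_i>0$ and whether $f_i<0$.

Recall that the VC-dimension of a set of $0/1$-vectors is the largest number of positions on which all patterns occur. The next lemma is a variant of an argument from \cite{AS}.

\begin{lemma} The codes of a class form a set of VC-dimension at most $7$. In particular,
\begin{equation}
  \#F_t\leq(2s+1)^7\quad\text{and}\quad\#T\leq(2s+1)^7\,\Delta(T).
\label{eq:crude}
\end{equation}
\label{lem:vc}
\end{lemma}

\begin{proof} Suppose that all patterns occur on $8$ positions. These belong to $8$ different coordinates. For each position, the values of the corresponding coordinate which give $0$ and those which give $1$ are separated by a gap of length at least $1$. Let $z\in\R^8$ consist of the midpoints of these gaps. The projection of $F_t$ onto the $8$ coordinates meets each of the orthants $\{y:\sigma_i(y_i-z_i)\geq\frac12\text{ for all }i\}$, $\sigma\in\{\pm1\}^8$. So its convex hull contains $z+[-\frac12,\frac12]^8$, and the projection of $\conv(T\cup-T)$ contains $[-\frac12,\frac12]^8$. A Hadamard matrix now gives a minor of size $8^4/2^8>1$, which is impossible. The bounds \eqref{eq:crude} follow from the Sauer--Shelah lemma (see \cite[Section 5.2]{Matousek}).
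\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main} i)] For $\Lambda\leq s$ the assertion follows from \eqref{eq:first_bound}. So we have to show that $\#T\lesssim s\Lambda\log^{101}(2s)$. Let $\lambda=\Lambda/I$. This is the value of $\Lambda(T)$ computed in the new coordinates, and $1\leq\lambda\leq s$ by \eqref{eq:lambda}. The class $F_0$ has integral coordinates, and so \eqref{eq:first_bound} gives
\begin{equation*}
  \#F_0\lesssim s\,\lambda\,\log^{100}(2s).
\end{equation*}

For $t\neq0$ let $\eta(t)=\max_i\dist(t_i,\Z)>0$, and let $i$ attain this maximum. Then $F_t$ consists of at most two layers $F=\{f\in F_t:f_i=\theta\}$, and $|\theta|\geq\eta(t)$ for each of them. Fix $f^0\in F$. We may regard $F-f^0$ as a subset of $\Z^{s-1}$, and we claim that
\begin{equation}
  \Lambda(F-f^0)\leq\lambda/\eta(t)
\label{eq:layer}
\end{equation}
unless $F=\{f^0\}$. Take columns $(f-f^0,y)$, $f\in F$, $|y|\leq\frac12$, which attain $\Lambda(F-f^0)$. Complete them to a basis of $\R^{s-1}\times\R$ by suitable columns $(b_l,0)$, $l\neq i$. By the product formula this does not decrease the absolute value of the determinant. Appending $(f^0,0)$ multiplies it by $|\theta|$. Adding this last column to the first ones, we obtain a determinant of points of $T\times[-\frac12,\frac12]$, which is at most $\lambda$. This shows \eqref{eq:layer}, and \eqref{eq:first_bound} yields
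\begin{equation}
  \#F_t\lesssim\frac{s\,\lambda}{\eta(t)}\,\log^{100}(2s)\qquad\text{if }\eta(t)\geq s^{-7}.
\label{eq:class}
\end{equation}

Only few classes are close to the lattice $\Gamma$. More precisely, for $\eta>0$ we have
\begin{equation}
  \#\{t : 0<\eta(t)\leq\eta\}\leq3\,\eta\,I.
\label{eq:few}
\end{equation}
Indeed, if there is such a class, then for some $i$ the homomorphism $t\mapsto t_i+\Z$ maps $\Z^s/\Gamma$ onto $\frac1N\Z/\Z$ with $1/N\leq\eta$. At most $2\eta N+1\leq3\eta N$ elements of the image are within distance $\eta$ of $0$, and each has $I/N$ preimages.

We group the classes with $\eta(t)\geq s^{-7}$ according to the dyadic interval containing $\eta(t)$. There are $\lesssim\log(2s)$ groups. By \eqref{eq:class} and \eqref{eq:few} each of them contains $\lesssim s\lambda I\log^{100}(2s)=s\Lambda\log^{100}(2s)$ points. By \eqref{eq:crude} and \eqref{eq:few} the classes with $0<\eta(t)<s^{-7}$ contain at most $3s^{-7}(2s+1)^7I\lesssim\Lambda$ points altogether.
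\end{proof}

For the second part we need Haussler's packing lemma \cite{Haussler}. To fix the constants we include Chazelle's short proof (cf.~\cite[Section 5.3]{Matousek}). It uses the following theorem of Haussler, Littlestone and Warmuth \cite{HLW}: in a set $\mathcal V$ of $0/1$-vectors of VC-dimension at most $d$, at most $d\,\#\mathcal V$ pairs differ in exactly one position. By $\mathcal V|_Y$ we denote the set of restrictions of the vectors in $\mathcal V$ to a set $Y$ of positions.

\begin{lemma} Let $\mathcal V\subseteq\{0,1\}^N$ have VC-dimension at most $d$, $d\geq1$, and let any two of its vectors differ in at least $g>0$ positions. Suppose that $q=\lceil8dN/g\rceil\leq N$. Then for a uniformly random set $Y$ of $q-1$ positions
\begin{equation*}
  \#\mathcal V\leq2\,\mathbb E\,\#(\mathcal V|_Y).
\end{equation*}
\label{lem:packing}
\end{lemma}

\begin{proof} Let $Q=Y\cup\{i\}$, where $i$ is a uniformly random position outside $Y$. Weight each element of $\mathcal V|_Q$ by the number of its preimages. Join two elements if they differ in exactly one position, and give this edge the smaller of the two weights. Every non-empty subgraph has a vertex of degree at most $2d$. Deleting such vertices one by one shows that the total edge weight is at most $2d\,\#\mathcal V$.

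Given $Y$, consider the $r$ vectors of $\mathcal V$ with a fixed restriction to $Y$. The position $i$ splits them into parts of sizes $r_0$ and $r_1$, and
\begin{equation*}
  \mathbb E\min\{r_0,r_1\}\geq\frac1r\,\mathbb E\,(r_0r_1)\geq\frac1r\binom r2\frac gN=\frac{g\,(r-1)}{2N}.
\end{equation*}
So the edges in direction $i$ have expected weight at least $\frac g{2N}(\#\mathcal V-\mathbb E\,\#(\mathcal V|_Y))$. By symmetry the expected total weight is $q$ times the expected weight in direction $i$. Comparing the two bounds gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main} ii)] We may assume that $\#T>s$, and hence $\gamma\leq s+1$. In view of i) we may also assume $\gamma\geq112$. Let $T^*=T\setminus\{b_1,\dots,b_s\}$. Two distinct points of $T^*$, together with the $b_i$ in whose coordinates they differ, form a dependent set. So they differ in at least $\gamma-2\geq\gamma/2$ coordinates.

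We apply Lemma \ref{lem:packing} with $N=2s$, $d=7$ and $g=\gamma/2$ to the codes of each set $F_t\cap T^*$, and we sum over $t$. This gives a non-empty set $Z$ of at most $224s/\gamma$ coordinates such that
\begin{equation*}
  \#T^*\leq2\sum_t\#\pi(F_t),
\end{equation*}
where $\pi$ is the projection along $U=\lin\{b_i:i\notin Z\}$. Let $I'$ be the index of $\Gamma\cap U$ in $\Z^s\cap U$. Two points of $T$ with the same image differ by a vector of $\Z^s\cap U$. Therefore each point of $\pi(T)$ belongs to at most $I'$ of the sets $\pi(F_t)$. On the other hand, the product formula gives $\Lambda(\pi(T))\leq\Lambda/I'$. Applying i) to $\pi(T)$, which has rank $\#Z$, we find
\begin{equation*}
  \#T-s=\#T^*\leq2I'\,\#\pi(T)\lesssim I'\cdot\frac s\gamma\cdot\frac{\Lambda}{I'}\,L^{101}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $A\subset\Z^n$ be finite with $\lin A=\R^n$. We call $A$ \emph{full} if it consists of all lattice points of $\conv(A\cup-A)$. Every $A$ is contained in a full set with the same value of $\Delta(A)$. Let $\gamma(A)$ be the least cardinality of a linearly independent subset $B\subseteq A$ which is not a basis of the lattice $\Z^n\cap\lin B$. Thus $\gamma(A)\leq n$ if $\Delta(A)\geq2$, and we put $\gamma(A)=\infty$ if $\Delta(A)=1$.

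We first estimate the number of points which are lost in one projection. For $\Delta(A)=1$ this is the induction step for Heller's bound.

\begin{lemma} Let $A$ be full, $\Delta=\Delta(A)$, $\gamma=\gamma(A)$ and $L=\log(2\min\{n,\Delta\})$. Let $e\in A$ be a primitive lattice vector, and let $\bar A$ be the image of $A$ in $\Z^n/\Z e$. Then, for an absolute constant $c$,
\begin{equation*}
  \#A-\#\bar A\leq2n+
  \begin{cases}
    c\,n\,\Delta\,L^{102} & \text{if }\gamma\leq2,\\
    c\,n\,\Delta\,L^{101}/\gamma & \text{if }3\leq\gamma\leq2\Delta,\\
    0 & \text{if }\gamma>2\Delta.
  \end{cases}
\end{equation*}
\label{lem:one_step}
\end{lemma}

\begin{proof} For $n=1$ we have $\#A=2\Delta+1$, and the assertion is clear. So let $n\geq2$, and choose coordinates in which $e$ is the last unit vector. Over each $\bar a\in\bar A$ the set $A$ consists of $w(\bar a)+1$ consecutive lattice points, say, and
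\begin{equation*}
  \#A-\#\bar A=\sum_{\bar a\in\bar A}w(\bar a).
\end{equation*}
For an integer $t\geq1$ let $T_t=\{\bar a\neq0:w(\bar a)\geq t\}$. The segments over $T_t$ form a $1$-family. By Lemma \ref{lem:basic} i) we may center them, and so
\begin{equation}
  \Lambda(T_t)\leq\Delta/t\qquad\text{if }T_t\neq\emptyset.
\label{eq:level}
\end{equation}

Let $\gamma\leq2$ and $W=\max_{\bar a}w(\bar a)$. Since $\frac W2e\in\conv A$, we have $W\Delta(\bar A)\leq2\Delta$. In particular $w(0)\leq W\leq2\Delta$. By \eqref{eq:crude} the points with $w(\bar a)<W/n^7$ contribute at most $(2n)^7\Delta(\bar A)\,W/n^7\lesssim\Delta$ to the sum. The other non-zero values of $w$ are covered by $\lesssim L$ intervals $[t,2t)$. By \eqref{eq:level} and Lemma \ref{lem:main} i), each interval contributes at most $2t\,\#T_t\lesssim n\Delta L^{101}$. This settles the first case.

Now let $\gamma\geq3$. Then $w(0)=2$. Moreover $w(\bar a)\leq1$ for $\bar a\neq0$, because otherwise there are points $a,a+2e\in A$ which are independent and do not generate $a+e$. Let $T$ contain one point of each pair $\pm\bar a$ in $T_1$. Then
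\begin{equation*}
  \#A-\#\bar A=2+2\,\#T.
\end{equation*}
If $T$ is linearly independent, this is at most $2n$.

Otherwise let $\bar a_1,\dots,\bar a_p$ be any minimal dependent subset of $T$, and choose preimages $a_i$ with $a_i,a_i+e\in A$. In the $p$-dimensional space $U=\lin\{a_1,\dots,a_p,e\}$ we have
\begin{equation*}
  \det(a_1+y_1e,\dots,a_p+y_pe)=\mu_0+\mu_1y_1+\dots+\mu_py_p,\qquad y\in\{0,1\}^p.
\end{equation*}
Here $|\mu_i|$, $i\geq1$, is the absolute value of the determinant in $U/\R e$ of the $\bar a_l$ with $l\neq i$, and thus a positive integer. If $p=2$ then $|\mu_1|\neq|\mu_2|$, since $\bar a_1\neq\pm\bar a_2$. So $\sum_{i\geq1}|\mu_i|\geq\max\{p,3\}$, and for some $y$ the determinant is at least $\max\{p/2,2\}$ in absolute value. It follows that $\gamma\leq p\leq2\Delta$. Hence $T$ is independent if $\gamma>2\Delta$. In the remaining case we have $\Lambda(T)\leq\Delta$ by \eqref{eq:level}, and Lemma \ref{lem:main} ii) gives $\#T-(n-1)\lesssim n\Delta L^{101}/\gamma$.
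\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] Let $A\subset\Z^n$ be full with $\Delta(A)\leq\Delta$, and put $L=\log(2\min\{n,\Delta\})$. We project $n$ times along a primitive vector $e$ of the current set, and each time we replace the image by the smallest full set $A'$ containing it. By the product formula $\Delta(A')\leq\Delta(A)$. The vector $e$ is chosen as follows.
\begin{enumerate}
\item[a)] If $\gamma(A)=\infty$, we take any non-zero $e\in A$.
\item[b)] If $2\leq\gamma(A)<\infty$, we take $e$ from a set $B$ as in the definition of $\gamma(A)$. Then $e$ is primitive, and the images of the other points of $B$ are not a basis of the lattice in their span. Hence $\gamma(A')\leq\gamma(A)-1$.
\item[c)] If $\gamma(A)=1$, we take a primitive $e$ with $2e\in A$. Then $\Delta(A')\leq\Delta(A)/2$.
\end{enumerate}
At the end a single point is left. This point and the first terms in Lemma \ref{lem:one_step} add up to
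\begin{equation*}
  1+\sum_{j=1}^n2j=n^2+n+1.
\end{equation*}

Steps of type a) cause no further loss. The other steps fall into phases, each consisting of some steps of type b) followed by one step of type c). Within a phase $\gamma$ is strictly decreasing, and in the $i$-th phase, $i=0,1,\dots$, all determinants are at most $\Delta/2^i$. So the second terms in Lemma \ref{lem:one_step} add up to at most
\begin{equation*}
  \sum_{i\geq0}c\,n\,\frac{\Delta}{2^i}\Bigl(2L^{102}+L^{101}\sum_{3\leq\gamma\leq\min\{n,2\Delta\}}\frac1\gamma\Bigr)\lesssim n\,\Delta\,L^{102}.\qedhere
\end{equation*}
\end{proof}

\end{document}
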